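\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\bt}{\boldsymbol{\tau}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\gr}{gr}

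\title{Balanced metrics and the graded object of a holomorphic filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limit of every sequence of balanced metrics on a filtered torsion free sheaf
over a projective manifold. No solution of the $\bt$-Hermite-Einstein equation is assumed, and in
general there is none. Up to gauge, the metrics converge smoothly outside an explicit analytic set
to the conformally $\bt$-Hermite-Einstein metric of the Jordan-H\"older graded object. For
filtrations of vector bundles this set is optimal. The result applies to all Gieseker stable
filtrations. As a corollary, we obtain a proof of the Hitchin-Kobayashi correspondence by
balanced metrics.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of S.K.~Donaldson \cite{Do2}, balanced metrics have served as finite dimensional
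models of the canonical metrics of K\"ahler geometry. For a vector bundle over a polarized manifold
$(M,L)$, X.~Wang \cite{W1} related their existence to Gieseker stability (see also \cite{PS}).
He then showed in \cite{W2} that on a Mumford stable bundle they converge, up to a conformal
change, to the Hermite-Einstein metric of Donaldson and Uhlenbeck-Yau \cite{Do1,UY}.
J.~Keller \cite{Ke} extended both results to holomorphic filtrations and to the
$\bt$-Hermite-Einstein equation of L.~\'Alvarez-C\'onsul and O.~Garc\'ia-Prada \cite{AG}. His main
theorem states that if an irreducible holomorphic filtration carries a solution of this equation,
then there are balanced metrics converging to it up to a conformal change.

These convergence theorems are proved by perturbing the solution, which has to be known in advance.
They say nothing about an object which is Gieseker stable without being slope stable. Such an
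object has balanced metrics at all large levels, but the limiting equation has no solution on it.
Later work has not, to our knowledge, closed this gap, even for vector bundles. Y.~Hashimoto and
J.~Keller constructed balanced metrics on Gieseker stable torsion free sheaves \cite{HK2}. They
also derived the Donaldson-Uhlenbeck-Yau theorem from Fubini-Study metrics, under an unproved
hypothesis of uniform coercivity \cite{HK1}. Recently R.~Seyyedali \cite{Se} settled the
convergence of Donaldson's iteration at a fixed level. For the Yang-Mills flow, by contrast, the
limit is known to be the graded object \cite{DW,Ja,Sib}, and its singular set has been identified
\cite{SW}.

In this paper we describe the limit of balanced metrics whenever they exist. We allow the sheaves
to be torsion free. The following statement summarizes Proposition \ref{exist} and
Theorems \ref{main} and \ref{sharp}.

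\begin{theoremintro}
Let $\FF$ be a filtration of a torsion free sheaf $\F$ over $M$, with balanced metrics $h_k$ for
infinitely many levels $k$. This holds for all large $k$ if $\FF$ is Gieseker stable.
Then $\FF$ is $\bt$-semistable. Let $(\Sc_i)$ be a Jordan-H\"older filtration and let $Z$ be the
set where one of the sheaves $\F/(\Sc_i+\F_j)$ is not locally free.
\begin{enumerate}
\item Up to gauge, the metrics $h_k$, their Chern connections and the subbundles $\F_j$ converge in
$C^\infty_{loc}(M\setminus Z)$. The limit is $\bigoplus_i\Sc_i/\Sc_{i-1}$ with its conformally
$\bt$-Hermite-Einstein metric. No subsequence is needed.
\item If the $\F_j$ are subbundles of a vector bundle $\F$, then the curvature or the second
fundamental forms of the $\F_j$ blow up near every point of $Z$.
\end{enumerate}
\end{theoremintro}

The limit metric is produced by the proof. For a $\bt$-stable holomorphic filtration, $Z$ is empty
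and we recover the theorem of \cite{Ke} together with the existence of the solution. Thus the
existence theorems of \cite{Do1,UY,BS,AG} over a projective manifold follow from finite dimensional
G.I.T (Corollary \ref{HK}). We do not address the rate of convergence or the multiplicities of
the bubbling along $Z$.

No curvature bound is available, so we cannot use Uhlenbeck's compactness theorem. Our starting
point is an upper bound for the Bergman kernel of an \emph{arbitrary} metric in terms of the heat
semigroup (Lemma \ref{entropy}). It controls the determinant of a balanced metric, and leads to a
limit sheaf with a continuous limit metric. We then prove interior estimates for the balanced
equation, and identify the limit algebraically.

Several ingredients have earlier models. Limits of holomorphic sections are used to compare
algebraic and gauge theoretic limits in \cite{Li,GSTW,CS}, where they come after Uhlenbeck's
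theorem. Our count of sections recalls the one in Simpson's construction of moduli spaces
\cite{Simp}. The comparison of the Berezin transform with the heat operator appears in \cite{LM}.
Lemma \ref{compare} is a local and quantitative form of the monotonicity of Donaldson's map, which is
also the main tool of \cite{Se}. The iteration in Section \ref{higher} follows the pattern of
Caffarelli \cite{Ca} and Simon \cite{Sim}.

\section{Preliminaries}

\subsection{Notions of stability}

Let $M$ be a connected projective manifold of dimension $n$. Let $(L,h_L)$ be an ample line bundle
such that $\omega=\frac{\sqrt{-1}}{2\pi}F_{h_L}$ is K\"ahler. Integrals are taken against
$dV=\omega^n/n!$, of total mass $V$. We write $\F(k)=\F\otimes L^k$, and $L^k$ always carries $h_L^k$.

\begin{notation}
We set
\[
K_h=\frac{\sqrt{-1}}{2\pi}\Lambda F_h,\qquad
\Delta=\frac{\sqrt{-1}}{2\pi}\Lambda\partial\bar\partial,\qquad
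\sigma=\frac{\mathrm{Scal}}{8\pi},\qquad
\deg\F=\frac1V\int_M\frac{c_1(\F)\,\omega^{n-1}}{(n-1)!}.
\]
Here $\mathrm{Scal}$ is the Riemannian scalar curvature, and $4\pi\Delta$ is the (nonpositive)
Laplace-Beltrami operator. The mean value of $\sigma$ is denoted by $\bar\sigma$.
\end{notation}

\begin{definition}
A \emph{filtration} $\FF$ is a torsion free coherent sheaf $\F$ of rank $r$ with saturated subsheaves
$0=\F_0\subset\dots\subset\F_m=\F$ of ranks $r_j$. We denote by $M^\circ$ the set where all the
$\F/\F_j$ are locally free. The filtration is \emph{holomorphic} if $M^\circ=M$.
\end{definition}

Subsheaves and torsion free quotients inherit a filtration, by taking intersections and saturated
images. Fix positive numbers $\bt=(\tau_1,\dots,\tau_{m-1})$; a step of weight zero can simply be
erased. For a subsheaf $\Sc\subset\F$ put
\[
r_j(\Sc)=\rk(\Sc\cap\F_j),\qquad \deg_{\bt}\Sc=\deg\Sc+\sum_j\tau_jr_j(\Sc),\qquad
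\mu_{\bt}(\Sc)=\frac{\deg_{\bt}\Sc}{\rk\Sc},
\]
and write $\mu=\mu_{\bt}(\F)$. The filtration is \emph{$\bt$-stable} (resp.\ \emph{semistable}) if
$\mu_{\bt}(\Sc)<\mu$ (resp.\ $\le$) whenever $0<\rk\Sc<r$.

The $\bt$-degree is additive. Hence a semistable filtration has a \emph{Jordan-H\"older filtration}
$0=\Sc_0\subset\dots\subset\Sc_\kappa=\F$ by saturated subsheaves, with quotients
$\Q_i=\Sc_i/\Sc_{i-1}$ that are $\bt$-stable of slope $\mu$. Let $\Q_{i,j}$ be the steps of $\Q_i$, and set
\begin{align*}
Z_0&=\{x:\ \text{some }\F/\Sc_i\text{ is not locally free at }x\},\\
Z&=\{x:\ \text{some }\F/(\Sc_i+\F_j)\text{ is not locally free at }x\}.
\end{align*}
The indices $i=0$ and $j=0$ are allowed. So $Z_0\subset Z$, and $Z_0$ has codimension at least two.
If $m=1$ then $Z=Z_0$. Outside $Z$, all the $\Sc_i\cap\F_j$ and $\Q_{i,j}$ are subbundles.

For a metric $h$, let $\pi_{j,h}$ be the orthogonal projection onto $\F_j$ and let
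$\Theta(h)=\sum_j\tau_j\pi_{j,h}$. We consider the equation
\begin{equation}\label{HE}
K_h+\Theta(h)=\lambda\,Id,\qquad \lambda=\mu+\bar\sigma-\sigma.
\end{equation}
If $\Delta\psi=\sigma-\bar\sigma$, then $h$ solves \eqref{HE} exactly when $e^{-\psi}h$ solves the
$\bt$-Hermite-Einstein equation $K+\Theta=\mu\,Id$.

\begin{definition}
A \emph{tame solution} is a hermitian metric which is defined and continuous outside an analytic set
of codimension at least two, is a smooth solution of \eqref{HE} on a dense Zariski open set, and gives
locally bounded norms to the local sections of $\F$ near every point of $M$.
\end{definition}

On a $\bt$-stable filtration, a tame solution is unique up to a constant (Lemma \ref{unique}).

\subsection{Heat kernel and Bergman kernels}

Let $p_t(x,y)$ be the kernel of $e^{t\Delta}$ and let $d=d(x,y)$ be the distance. The short time
expansion \cite[Chapter 2]{BGV} gives, for all $N$ and $0<t\le1$,
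\begin{equation}\label{heat}
|p_t(x,y)-t^{-n}e^{-\pi d^2/t}|\le C_N\,t^{1-n}(1+d/\sqrt t)^{-N}.
\end{equation}
The entropy $\Ent_t(x)=-\int p_t(x,\cdot)\log p_t(x,\cdot)$ satisfies (see Section \ref{appent})
\begin{equation}\label{ent}
\Ent_t=n\log t+n-t\sigma+O(t^2).
\end{equation}
Jensen's inequality, applied to $f/p_t(x,\cdot)$, gives for $f\ge0$
\begin{equation}\label{jensen}
e^{t\Delta}(\log f)\le\log\int f-\Ent_t.
\end{equation}

Let $(E,h)$ be a hermitian holomorphic bundle. Let $\Pi_k$ be the kernel of the orthogonal projection
onto $H^0(E(k))$. Its restriction to the diagonal is $B_k(h)=\sum_as_a\langle\cdot,s_a\rangle$, where
$(s_a)$ is an orthonormal basis. When $B_k(h)$ is invertible at $x$,
\begin{equation}\label{extremal}
\langle B_k(h)^{-1}v,v\rangle=\min\{\|s\|^2:\ s\in H^0(E(k)),\ s(x)=v\},
\end{equation}
and the minimum is attained by a section of the form $\Pi_k(\cdot,x)v'$.
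We use the following known expansions.

\begin{theorem}\label{berg}
\begin{enumerate}
\item[(a)] For all $N$, $B_k(h)=\sum_{j\le N}a_j(h)k^{n-j}+O(k^{n-N-1})$. Here $a_0=Id$,
$a_1=K_h+\sigma$, and $a_j(h)(x)$ is a smooth function of the $2j$-jet of $h$ at $x$.
\item[(b)] For $v\neq0$, the probability density $\nu=|\Pi_k(\cdot,x)v|^2/\|\Pi_k(\cdot,x)v\|^2$
satisfies, for all $N$,
\[
|\nu(y)-p_{1/k}(x,y)|\le C_N\,k^{n-1}(1+\sqrt k\,d)^{-N}.
\]
\item[(c)] If $E$ is a line bundle and $\phi$ is smooth, then
$\int|\Pi_k(\cdot,y)|^2\phi(y)\,dV(y)=B_k(h)\phi+k^{n-1}\Delta\phi+O(k^{n-2})$.
\end{enumerate}
The constants in (a) and (b) are uniform when $h$ stays in a $C^\infty$-bounded set and is bounded
from below.
\end{theorem}

Part (a) is \cite[Theorems 4.1.1 and 4.1.2]{MM1} and part (c) is \cite[Theorem 0.1]{MM2}.
Part (b) combines \eqref{heat} with the off-diagonal expansion of \cite{DLM},
\cite[Theorem 4.2.1]{MM1}. In that expansion the leading term has norm $k^ne^{-\pi kd^2/2}$, and the
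term of relative order $k^{-1/2}$ vanishes in the K\"ahler case.

\section{G.I.T stability and balanced metrics}

Fix positive numbers $\tau_{j,k}$ with $\tau_{j,k}\to\tau_j$, and put
$\Theta_k(h)=\sum_j\tau_{j,k}\pi_{j,h}$. A \emph{metric on $\FF$} is a smooth hermitian metric over
$M^\circ$ for which the local sections of $\F$ have locally bounded norms near every point of $M$.
Then $B_k(h)$ is defined over $M^\circ$, and \eqref{extremal} still holds.

\begin{definition}
A metric $h$ on $\FF$ is \emph{$k$-balanced} if, for a constant $c_k$,
\begin{equation}\label{bal}
B_k(h)+k^{n-1}\Theta_k(h)=c_k\,Id.
\end{equation}
\end{definition}

The equation of \cite{Ke} is the case $k^{n-1}\tau_{j,k}=\epsilon_k\varepsilon_j$, in the notation of
that paper. The case $m=1$ is that of \cite{W1,W2}. Taking the trace and using Riemann-Roch, we find
\begin{equation}\label{ck}
c_k=\frac1r\Big(\frac{h^0(\F(k))}V+k^{n-1}\sum_j\tau_{j,k}r_j\Big)
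=k^n+(\mu+\bar\sigma+o(1))k^{n-1}.
\end{equation}

\begin{definition}
The filtration is \emph{Gieseker stable} if every saturated subsheaf $0\ne\Sc\subsetneq\F$ satisfies,
for $k$ large,
\begin{equation}\label{gies}
h^0(\Sc(k))+Vk^{n-1}\sum_j\tau_{j,k}r_j(\Sc)<Vc_k\rk\Sc.
\end{equation}
\end{definition}

When $Vk^{n-1}\tau_{j,k}$ is a polynomial $R_j(k)$, this is the $\mathbf R$-stability of \cite{Ke}.
A $\bt$-stable filtration is Gieseker stable for every choice of the $\tau_{j,k}$.
The next result is essentially contained in \cite{W1,Ke,HK2}. We prove it in the form that we need.

\begin{proposition}\label{exist}
If $\FF$ has $k$-balanced metrics for infinitely many $k$, then it is $\bt$-semistable. If $\FF$ is
Gieseker stable, then it has a $k$-balanced metric for all large $k$.
\end{proposition}

\begin{proof}
Let $h$ be $k$-balanced and let $\pi_\Sc$ be the orthogonal projection onto $\Sc$. We have
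$\int\tr(\pi_\Sc B_k(h))\ge h^0(\Sc(k))$ and $\tr(\pi_\Sc\pi_{j,h})\ge r_j(\Sc)$. So \eqref{bal} gives
\eqref{gies} with $\le$. The terms of order $k^{n-1}$ then give $\mu_{\bt}(\Sc)\le\mu$.

Suppose now that $\FF$ is Gieseker stable. The Le Potier-Simpson estimate
\cite[Theorem 3.3.1 and Corollary 3.3.8]{HL} provides, for each $A$, a constant $A'$ such that
$h^0(\Sc(k))\le V\rk\Sc\,(k^n-Ak^{n-1})$ for all large $k$ and all $\Sc\subset\F$ with $\deg\Sc\le-A'$.
The other saturated subsheaves form a bounded family \cite[Lemma 1.7.9]{HL}. Hence, for $k$ large,
\eqref{gies} holds for all $\Sc$ simultaneously. Fix such a $k$, with $\F(k)$ globally generated.

Put $\gamma_j=k^{n-1}\tau_{j,k}$ for $j\ge1$, and $\gamma_0=c_k-\sum_{j\ge1}\gamma_j>0$. For an inner
product $H$ on $H^0(\F(k))$ with orthonormal basis $(s_a)$, define
\[
J(H)=\log\det H+\sum_{j=0}^{m-1}\gamma_j\int\log\sum_{|I|=r-r_j}|s_I|_j^2 .
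\]
Here $|s_I|_j$ is the norm of $\bigwedge_{a\in I}s_a$ for a fixed smooth metric on $\det(\F/\F_j)$.
By \eqref{ck}, $J$ is invariant under scaling. It is convex along the geodesic with orthonormal bases
$(e^{ty_a/2}s_a)$. Assume that $\min y_a=0<\max y_a$. Let $W_y$ be spanned by the $s_a$ with $y_a>y$,
and let $\Sc_y$ be the saturated subsheaf that it generates. The slope of $J$ at $t=+\infty$ is
\[
\int_0^{\max y_a}\Big(V\sum_{j\geq0}\gamma_j\big(\rk\Sc_y-r_j(\Sc_y)\big)-\dim W_y\Big)dy .
\]
The integrand is positive by \eqref{gies} if $\Sc_y\neq\F$. If $\Sc_y=\F$, it is the codimension of
$W_y$, which is again positive. So $J$ is proper modulo scaling and has a minimum $H$.

Let $h'$ be the quotient metric induced by $H$, let $\mathcal C=c_k-k^{n-1}\Theta_k(h')$, and let
$h=h'(\mathcal C\cdot,\cdot)$. The metrics $h$ and $h'$ have the same projections $\pi_j$. The vanishing of
the derivative of $J$ says that $H$ is the $L^2$ product of $h$. Since $\sum_as_ah'(\cdot,s_a)=Id$, we get
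$B_k(h)=\mathcal C$.
\end{proof}

\section{Balanced metrics and the $\bt$-Hermite-Einstein equation}\label{sec4}

In this section $h_k$ is $k$-balanced, for $k$ in an infinite set. We abbreviate $B_k=B_k(h_k)$, so that
$B_k=k^n(Id+O(1/k))$. We fix a Jordan-H\"older filtration $(\Sc_i)$. Until Section \ref{conv} we pass
freely to subsequences.

\subsection{Control of the determinant}

\begin{lemma}\label{entropy}
Let $h$ be a metric on $\FF$ with $B_k(h)>0$, and let $p\in\{r-1,r\}$. Let $A$ be a line bundle with a
smooth metric, and let $\xi:\bigwedge^p\F\to A$ be a nonzero morphism such that $v=\log|\xi|^2$ is bounded
above. Let $\beta$ be the product of the $p$ smallest eigenvalues of $k^{-n}B_k(h)$. Then on $M^\circ$
\[
v+\log\beta\le e^{\Delta/k}v+\int_0^{1/k}e^{t\Delta}K_A\,dt+\frac{p\sigma}k+\frac C{k^2},
\]
where $C$ depends only on $(M,\omega)$ and $r$.
\end{lemma}

\begin{proof}
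Fix $x$ with $\xi(x)\ne0$. Since $p\ge r-1$, we can write $\xi(x)=\xi_1\wedge\dots\wedge\xi_p$. Choose an
orthonormal basis $(s_a)$ of $H^0(\F(k))$ such that all the $\xi_b$ vanish on $s_a(x)$ for $a>p$. The
section $f=\xi(s_1\wedge\dots\wedge s_p)$ of $A(pk)$ satisfies
\[
|f(x)|^2=\sum_{|I|=p}|\xi(s_I)(x)|^2\ge k^{np}\beta(x)e^{v(x)},\qquad
|f|^2\le e^v\prod_{a\le p}|s_a|^2 .
\]
By Poincar\'e-Lelong, $\Delta\log|f|^2\ge-K_A-npk$. Together with \eqref{jensen}, this gives
\begin{align*}
\log|f|^2&\le e^{\Delta/k}\log|f|^2+\int_0^{1/k}e^{t\Delta}K_A\,dt+np\\
&\le e^{\Delta/k}v+\int_0^{1/k}e^{t\Delta}K_A\,dt+p\,(n-\Ent_{1/k}).
\end{align*}
Evaluate at $x$ and use \eqref{ent}.
\end{proof}

Choose a smooth metric $h_{\det}$ on $\det\F$ with $K_{h_{\det}}=r\lambda-\sum_j\tau_jr_j$. This is possible
because the right side has mean $\deg\F$. Put $u_k=\log(h_{\det}/\det h_k)$. As $\det B_k$ is constant,
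$e^{u_k}$ is a constant multiple of $\sum_{|I|=r}|s_I|^2_{h_{\det}}$. So $u_k$ is integrable and bounded
above. We rescale $h_k$ so that $\int u_k=0$.

\begin{proposition}\label{det}
We have $\sup u_k\to0$, and hence $u_k\to0$ in $L^1$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{entropy} to the canonical map $\bigwedge^r\F\to\det\F$, for which $v=u_k$.
By \eqref{bal} and \eqref{ck},
\[
k\log\beta=r(\mu+\bar\sigma)-\sum_j\tau_jr_j+o(1)=K_{h_{\det}}+r\sigma+o(1).
\]
The terms of order $1/k$ cancel, and $u_k\le e^{\Delta/k}u_k+o(1/k)$ uniformly. Iterating $k$ times gives
$u_k\le e^\Delta u_k+o(1)$. Let $c=\min p_1>0$. Since $\int u_k=0$, we have
$e^\Delta u_k\le(1-cV)\sup u_k$. Thus $0\le cV\sup u_k\le o(1)$.
\end{proof}

\subsection{Sections of fixed degree}

For $l\ge0$, let $W_l$ be a hermitian space of dimension $h^0(\F(l))$. For each $k$ choose an isometry
$e\mapsto e^k$ from $W_l$ onto $H^0(\F(l))$, equipped with the $L^2$ product of $h_k$. We arrange that
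the preimages of the subspaces $H^0(\Sc_i(l))$ do not depend on $k$. The formula
$\GG_k(e,e')=\langle e^k,e'^k\rangle_{h_k}$ defines a function on $M^\circ$ with values in the hermitian
forms on $W_l$. It has rank at most $r$, and $\int\GG_k=Id$.

\begin{proposition}\label{gram}
After extraction, the following holds for every $l$.
\begin{enumerate}
\item The $\GG_k$ are uniformly bounded and converge in $L^1$ to some $\GG$ with $\Delta\GG\ge-C_l$.
\item The limit $\GG(x)=\lim_{t\to0}e^{t\Delta}\GG(x)$ exists everywhere and is upper semicontinuous.
If $x_k\to x$, then every limit point of $\GG_k(x_k)$ is $\le\GG(x)$.
\item If $l$ is large, then $\GG$ has rank $r$ on a set of positive measure.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w=|e^k|^2$ with $e\neq 0$. Let $\Pi_k$ be the kernel attached to the line bundle $L^{-l}$ and let
$\rho_k$ be its restriction to the diagonal. Testing \eqref{extremal} with
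$e^k\otimes\Pi_k(\cdot,x)/\rho_k(x)$ gives
\begin{equation}\label{upper}
\rho_k(x)^2\langle B_k^{-1}e^k,e^k\rangle(x)\le\int|\Pi_k(x,y)|^2w(y)\,dV(y).
\end{equation}
By Theorem \ref{berg}(a),(b), we get $w\le e^{\Delta/k}w+C_lk^{-1}\sup w$. By iteration,
\[
w\le e^{t\Delta}w+C_l\,t\sup w\qquad\text{for }t\in k^{-1}\mathbb N.
\]
Taking $t$ between $1/(4C_l)$ and $1/(2C_l)$ shows that $\sup w\le C'_l\int w$. So $\GG_k$ is bounded.
After changing $C_l$, we have $\GG_k\le e^{t\Delta}\GG_k+C_lt$ for $t\in k^{-1}\mathbb N$.

Let $\GG$ be a weak limit. For fixed $t>0$, it follows that
\[
\GG_k\le e^{t\Delta}\GG+C_lt+o(1)\qquad\text{uniformly}.
\]
The difference of the two sides has integral $C_lVt+o(1)$. Letting $t\to0$ gives the convergence in $L^1$.
In the limit, $\GG\le e^{t\Delta}\GG+C_lt$. So $\Delta\GG\ge-C_l$, and the continuous functions
$e^{t\Delta}\GG+C_lt$ decrease as $t\downarrow0$. This proves (1) and (2).

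For (3), apply Lemma \ref{entropy} with $p=r-1$, $A=(\det\F)(l)$ and $\xi=e^k\wedge\cdot$.
Then $v=\log w+u_k$, and
\[
v\le e^{\Delta/k}v+\frac{nl+C}k
\]
with $C$ independent of $k$ and $l$. Iterate $\lfloor k/l\rfloor$ times and use \eqref{jensen} and
\eqref{ent}. As $k\to\infty$, we get
\[
we^{u_k}\le(1+o(1))\,l^ne^{C'/l}\int we^{u_k},
\]
with $C'$ independent of $l$. By Proposition \ref{det}, $\GG\le l^ne^{C'/l}Id$ almost everywhere.
If $\GG$ had rank less than $r$ almost everywhere, we would have
$h^0(\F(l))=\int\tr\GG\le(r-1)Vl^ne^{C'/l}$. This is false for large $l$.
\end{proof}

\subsection{The limit sheaf}

\begin{proposition}\label{sheaf}
After extraction, there is a torsion free sheaf $\F^\infty$ with the Hilbert polynomial and the
determinant of $\F$, such that $H^0(\F^\infty(l))=W_l$ for large $l$. On its locally free locus it has a
continuous metric $h$, with $\det h=h_{\det}$ and $|e|_h^2=\GG(e,e)$.

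If $e_1,\dots,e_r\in W_l$ form a frame at $x$, then on a fixed neighbourhood of $x$ the map
$\Psi_k:e_a\mapsto e_a^k$ is an isomorphism $\F^\infty\to\F$ for large $k$. Moreover
$\Psi_k^{-1}e^k\to e$ for every $e$, and $\Psi_k^*h_k\to h$, uniformly near $x$.
\end{proposition}

\begin{proof}
Let $R=\bigoplus_dH^0(L^d)$. Multiplication by a homogeneous $f\in R$ has $L^2$ operator norm at most
$\sup|f|$. Read in the spaces $W_l$, these operators converge after a diagonal extraction. They make
$W=\bigoplus_lW_l$ a graded $R$-module.

For $e_a\in W_{l_a}$, let $D_k(e_1,\dots,e_r)=e_1^k\wedge\dots\wedge e_r^k$. This section of
$(\det\F)(\sum l_a)$ satisfies
\begin{equation}\label{D}
|D_k(e_1,\dots,e_r)|^2_{h_{\det}}=e^{u_k}\det\big(\langle e_a^k,e_b^k\rangle\big),
\end{equation}
so it is bounded. We may assume that $D_k$ converges to an alternating $R$-multilinear map $D$.
If all the $l_a$ are equal, then $|D|^2=\det(\GG(e_a,e_b))$ almost everywhere. By Proposition
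\ref{gram}(3), we can fix $e_1,\dots,e_r$ with $D(e_1,\dots,e_r)\ne0$. Cramer's rule reads
\begin{equation}\label{cramer}
D_k(e_1,\dots,e_r)\,e^k=\sum_aD_k(e_1,\dots,e,\dots,e_r)\,e_a^k ,
\end{equation}
with $e$ in the $a$-th place. If all the $D(e_1,\dots,e,\dots,e_r)$ vanish, then $|e^k|\to0$ boundedly
and almost everywhere, so $e=0$. Thus $e\mapsto(D(e_1,\dots,e,\dots,e_r))_a$ embeds $W$ in the module of
twisted sections of a vector bundle. By Serre's correspondence, $W$ agrees in large degrees with the
module of a coherent subsheaf $\F^\infty$ of this bundle. It has the Hilbert polynomial of $\F$.
The map $D$ induces a nonzero morphism $\det\F^\infty\to\det\F$. The degrees are equal, so this is an
isomorphism.

Now let $e_1,\dots,e_r\in W_l$ be a frame at $x$. Then $D=D(e_1,\dots,e_r)$ does not vanish on a closed
ball around $x$, and neither does $D_k$ for large $k$. So $\Psi_k$ is an isomorphism there: it is one in
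codimension one, and it maps a locally free sheaf to a torsion free one. By \eqref{cramer},
$\Psi_k^{-1}e^k\to e$.

Let $G_k$ and $G$ be the restrictions of $\GG_k$ and $\GG$ to the span of the $e_a$, and let $y$ be a point
of the ball. Near $y$ we have $G\le G(y)+\varepsilon$, and also $e^{t\Delta}G(y)\to G(y)$. These two facts
imply that $e^{t\Delta}(|G-G(y)|)(y)\to0$. Therefore $\det G(y)=|D(y)|^2>0$ at \emph{every} $y$.
Let $y_k\to y$ and let $\Gamma$ be a limit point of $G_k(y_k)$. Then $\Gamma\le G(y)$ by Proposition
\ref{gram}. By \eqref{D} and Proposition \ref{det}, $\det\Gamma\ge|D(y)|^2$. Hence $\Gamma=G(y)$.
It follows that $G$ is continuous and that $G_k\to G$ locally uniformly. This defines $h$.
\end{proof}

Let $\Sc$ be one of the sheaves $\F_j$, $\Sc_i$ or $\Sc_i\cap\F_j$. After extraction, the preimages in
$W_l$ of the spaces $H^0(\Sc(l))$ converge. Their limits form a submodule. This defines a subsheaf
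$\Sc^\infty\subset\F^\infty$ with the Hilbert polynomial of $\Sc$. We filter $\F^\infty$ by the
saturations of the $\F_j^\infty$.

Suppose that $\Sc^\infty$ is a subbundle near $x$. Approximate a frame of $\Sc^\infty(l)$ by sections of
$\Sc(l)$. They span a subbundle which is contained in $\Sc$ and has the same rank, so it is $\Sc$.
Thus $\Psi_k^{-1}\Sc\to\Sc^\infty$ near $x$, as holomorphic subbundles.

\begin{definition}
A point $x$ is \emph{regular} if $\F^\infty$ is locally free at $x$ and, on a fixed neighbourhood of $x$,
the $\Psi_k^{-1}\F_j$ are subbundles that converge uniformly.
\end{definition}

This does not depend on the frame. The regular points contain a dense Zariski open set.

\subsection{The limit equation}

\begin{proposition}\label{limit}
Near a regular point, $h$ is smooth and solves \eqref{HE}. In particular, $h$ is a tame solution on
$\F^\infty$.
\end{proposition}

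\begin{proof}
Take $l$ so large that $W_l$ generates the $1$-jets of $\F^\infty(l)$ on a small ball $U$ around the
point. Put $\Xi=\lambda+nl-\Theta(h)$. By Theorem \ref{berg}(a) and \eqref{ck}, we have
$k(\rho_kB_k^{-1}-Id)\to-\Xi$ uniformly on $U$. Multiply \eqref{upper} by a test function $\phi\ge0$,
integrate, and apply Theorem \ref{berg}(c). In the limit we get
\begin{equation}\label{weak}
\Delta|e|^2\ge-\langle\Xi e,e\rangle\qquad\text{on }U,\text{ for all }e\in W_l .
\end{equation}

Let $G$ be the matrix of $h$ in a frame taken from $W_l$. It is bounded and $\Delta G\ge-C$. So
$G\in W^{1,2}$, and $\Delta G$ is a measure with nonnegative singular part. Write $e$ as a holomorphic
column vector $v$. At almost every point, in coordinates which are orthonormal there, the density of
$\Delta(v^*Gv)$ is
\[
v^*(\Delta G)v+\frac1\pi\sum_a\big(2\,\mathrm{Re}\,(\partial_av)^*(\partial_aG)v
+(\partial_av)^*G\,\partial_av\big).
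\]
The $1$-jet of $v$ is arbitrary, so we may take $\partial_av=-G^{-1}(\partial_aG)v$. Then \eqref{weak}
shows that the matrix valued measure
\[
\mathcal M=\Delta G-\frac1\pi\sum_a(\bar\partial_aG)G^{-1}(\partial_aG)+G\,\Xi
\]
is nonnegative. The chain rule applies because $G$ is continuous and in $W^{1,2}$. It gives
\[
\tr(G^{-1}\mathcal M)=\Delta\log\det G+\tr\Xi .
\]
This vanishes by the choice of $h_{\det}$. So $\mathcal M=0$, which is the weak form of \eqref{HE}.

Near a regular point, $\Theta(h)$ is a smooth function of $(x,G)$. A continuous $W^{1,2}$ solution of a
system $\Delta G=A(x,G,\nabla G)$, with $A$ smooth and quadratic in $\nabla G$, is smooth
(see \cite[Chapter VI]{Gi}). Finally, sections have bounded norms since $\GG$ is bounded.
\end{proof}

\subsection{Higher order estimates}\label{higher}

\begin{proposition}\label{smooth}
Near a regular point, $\Psi_k^*h_k\to h$ in the $C^\infty$ topology.
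\end{proposition}

We postpone the proof until after two lemmas. Fix a small ball $U$ around the point and a frame
$e_1,\dots,e_r\in W_l$. The matrices $G_k=(\GG_k(e_a,e_b))$ are bounded on $M^\circ$. On $U$ they converge
uniformly to the smooth positive matrix $G$. Put $E=(L^{-l})^{\oplus r}$, and regard $\Psi_k$ as a global
morphism $E\to\F$. Over $U$ it identifies $E$ with $\F$, and the subbundles $\F_j$ are then bounded in
$C^\infty$.

Fix an integer $q\ge2$ and put $\alpha=q+\frac12$. A smooth positive matrix function $P$ on $M$ is a metric
on $E$. Over $U$ we measure its failure to be balanced by the hermitian matrix
\[
\E_k(P)=P\Big(\sum_{j=0}^{q+2}k^{1-j}a_j(P)-k^{1-n}c_k+\Theta_k(P)\Big).
\]
By \eqref{ck}, this expression and its derivatives are bounded as $k\to\infty$. We write $\lambda_{\max}$
for the largest eigenvalue.

\begin{lemma}\label{compare}
Let $P$ stay in a $C^\infty$-bounded set, with $P\ge c>0$. There are uniformly bounded functions $f^\pm$
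on $M^\circ$, equal on $U$ to
\[
f^+=\lambda_{\max}\big(P^{-1}(G_k-P)\big),\qquad f^-=\lambda_{\max}\big(G_k^{-1}(P-G_k)\big),
\]
such that for all $N$ and all $x\in M^\circ$
\[
f^\pm(x)\le e^{\Delta/k}f^\pm(x)+\frac{C_N}k\Big(\epsilon(x)
+\int|f^\pm(y)|\,k^n(1+\sqrt k\,d)^{-N}dV(y)\Big).
\]
Here $\epsilon=|\E_k(P)|+|G_k-P|+k^{-q-2}$ on $U$, and $\epsilon=1$ elsewhere.
\end{lemma}

\begin{proof}
Let $b=B_k(P)$. By \eqref{bal} and Theorem \ref{berg}(a), $|b-B_k|\le Ck^{n-1}\epsilon$ on $U$.
By Theorem \ref{berg}(b), it suffices to prove that
\begin{equation}\label{goal}
1+f^\pm(x)\le\Big(1+\frac{C\epsilon(x)}k\Big)\int(1+f^\pm)\,\nu
\end{equation}
for a density $\nu$ of the type considered there.

Put $1+f^+=\|\Psi_k\|^2$, the pointwise operator norm for $P$ and $h_k$. Let $v\in E(k)_x$ be a unit vector
realizing it. Let $s$ be the section of $E(k)$ of least norm with $s(x)=v$. Testing \eqref{extremal} with
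$\Psi_ks$ gives
\[
\langle B_k^{-1}\Psi_kv,\Psi_kv\rangle_{h_k}\le\int(1+f^+)|s|_P^2
=\langle b^{-1}v,v\rangle_P\int(1+f^+)\,\nu .
\]
The left side is at least $(1+f^+(x))k^{-n}(1-C/k)$, which gives \eqref{goal} outside $U$. On $U$, the
vector $v$ is an eigenvector of $P^{-1}G_k$. So the left side equals
$(1+f^+(x))\langle B_k^{-1}v,v\rangle_P$, and \eqref{goal} follows.

For $f^-$, let $A=(\det\F)(rl)$ and consider the adjugate morphism
\[
\Psi_k^\sharp:\F\to E\otimes A,\qquad s\mapsto(e_1^k\wedge\dots\wedge s\wedge\dots\wedge e_r^k)_a .
\]
Give $A$ a metric in a $C^\infty$-bounded family such that $|D_k(e_1,\dots,e_r)|=1$ on $U$. This section
trivializes $A$ over $U$, and $\Psi_k^\sharp=\Psi_k^{-1}$ there. Put $1+f^-=\|\Psi_k^\sharp\|^2$. This is
bounded because $u_k$ and $G_k$ are bounded above.

Let $\Pi'$ and $b'$ be the kernel and its diagonal for $E\otimes A$. On $U$, $b'$ has the same expansion as
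$b$. Let $v$ be a unit eigenvector of $\Psi_k^\sharp\Psi_k^{\sharp*}$ at $x$, for the eigenvalue
$1+f^-(x)$. For $s\in H^0(\F(k))$, the reproducing property and Cauchy-Schwarz give
\[
|\langle\Psi_k^\sharp s(x),v\rangle|^2
=\Big|\int\langle\Psi_k^\sharp s,\Pi'(\cdot,x)v\rangle\Big|^2
\le\|s\|^2\,\langle b'v,v\rangle\int(1+f^-)\,\nu .
\]
The supremum of the left side over $\|s\|=1$ is
$\langle B_k\Psi_k^{\sharp*}v,\Psi_k^{\sharp*}v\rangle$. This is at least $(1+f^-(x))k^n(1-C/k)$, and on
$U$ it equals $(1+f^-(x))\langle B_kv,v\rangle_P$. Again \eqref{goal} follows.
\end{proof}

Let $x_0$ vary in a compact subset of $U$, and let $y$ be normal coordinates at $x_0$. Below, a
\emph{polynomial} is a hermitian matrix polynomial in $y$ of degree at most $q$. A family of polynomials
is \emph{bounded} if its coefficients are bounded and $P(0)\ge c>0$. Such polynomials are uniformly
positive on a fixed ball. We extend them to $M$ with a cut-off function, so that Lemma \ref{compare}
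applies. Let $\Delta_0$ be the constant coefficient part of $\Delta$ at $y=0$.

\begin{lemma}\label{blow}
Consider a sequence of data $(k,x_0,\delta,P)$ with $\delta\to0$, $k\delta^2\to\infty$ and $P$ in a bounded
family. Assume that $|G_k-P|\le C(\delta+|y|)^\alpha$ on a ball of fixed radius. Then a subsequence of
$z\mapsto\delta^{-\alpha}(G_k-P)(\delta z)$ converges locally uniformly to a polynomial.
\end{lemma}

\begin{proof}
Put $\varpi=1+d(x_0,\cdot)/\delta$.

\emph{Step 1: correction of $P$.} Let $Y$ be a polynomial with $|Y|\le C\eta$ for $|y|\le\delta$, such that
$P+Y$ stays in a bounded family. Then $|\nabla^iY|\le C\eta\delta^{-i}\varpi^{q-i}$. Now $Pa_1(P)$ is
$-\Delta P$ plus terms of order at most one, and $a_j$ has order $2j$. Hence
\begin{equation}\label{lin}
|\E_k(P+Y)-\E_k(P)+\Delta_0Y|\le C\Big(\delta+\frac1{k\delta^2}\Big)\eta\,\delta^{-2}\varpi^q .
\end{equation}
Fix a linear right inverse of $\Delta_0$ which sends homogeneous polynomials of degree $i$ to homogeneous
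polynomials of degree $i+2$. Let $Y$ be the image under it of the Taylor polynomial of $\E_k(P)$ of degree
$q-2$. Then $P_1=P+Y$ stays in a bounded family. Put
\[
\eta=\max\Big(\delta^\alpha,\ \sup_{|y|\le\delta}|Y|\Big)=O(\delta^2).
\]
The Taylor remainder of $\E_k(P)$ is $O(|y|^{q-1})$, and $\delta^{q-1}=o(\eta\delta^{-2})$. So for any fixed
constant hermitian matrix $\Gamma$, the polynomial $P_2=P_1+\eta\Gamma$ satisfies, by \eqref{lin},
\[
|\E_k(P_2)|\le o(\eta\delta^{-2})\,\varpi^{q+1},\qquad|G_k-P_2|\le C\eta\,\varpi^{q+1}.
\]

\emph{Step 2: a mean value inequality.} Apply Lemma \ref{compare} to $P_2$. Outside the fixed ball,
$\eta\varpi^{q+1}$ is bounded from below. So on all of $M^\circ$ we have $|f^\pm|\le C\eta\varpi^{q+1}$ and
\[
f^\pm\le e^{\Delta/k}f^\pm+k^{-1}o(\eta\delta^{-2})\,\varpi^{q+1}.
\]
By \eqref{heat}, $e^{t\Delta}\varpi^{q+1}\le C\varpi^{q+1}$ for $t\le\delta^2$. Iterating
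$\lfloor k\delta^2\rfloor$ times gives
\[
f^\pm\le e^{t\Delta}f^\pm+o(\eta)\varpi^{q+1},\qquad t/\delta^2\to1 .
\]
Let $w_k(z)=\eta^{-1}(G_k-P_1)(\delta z)$, extended by zero outside the rescaled ball. Then
$|w_k|\le C(1+|z|)^{q+1}$. After extraction and a constant change of frame, we may assume that
$P(0)\to Id$. Rescaling and using \eqref{heat}, we get, locally uniformly in $z$,
\begin{equation}\label{mv}
\lambda_{\max}(\pm(w_k-\Gamma))\le e^{\Delta_0}\lambda_{\max}(\pm(w_k-\Gamma))+o(1).
\end{equation}

\emph{Step 3: compactness.} For a unit vector $v$, a hermitian matrix $w$ and $T>0$,
\[
0\le\lambda_{\max}\big(w-T(Id-vv^*)\big)-v^*wv\le8|w|^2/T .
\]
Take $\Gamma=\pm T(Id-vv^*)$ in \eqref{mv}. Let first $k$ and then $T$ tend to infinity. We find that
$w_k-e^{\Delta_0}w_k\to0$ locally uniformly. The functions $e^{\Delta_0}w_k$ are locally equicontinuous. So a
subsequence of $w_k$ converges locally uniformly to some $w=e^{\Delta_0}w$ of polynomial growth. Taking the
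Fourier transform shows that $\Delta_0w=0$. Thus $w$ is harmonic and its entries are polynomials.

Suppose that $\eta/\delta^\alpha\to\infty$ along a subsequence. Then $w=-\lim\eta^{-1}Y(\delta z)$ is a nonzero
element of the range of our right inverse, so it is not harmonic. This is a contradiction. Therefore
$\eta=O(\delta^\alpha)$, and
\[
\delta^{-\alpha}(G_k-P)(\delta z)=\delta^{-\alpha}\eta\,w_k(z)+\delta^{-\alpha}Y(\delta z)
\]
has a convergent subsequence. The limit has polynomial entries and grows at most like $|z|^\alpha$, so its
degree is at most $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
Put $\delta_i=2^{-i}$. We claim that there are $i_0$ and $T$ with the following property. For all large $k$,
all $x_0$, and all $i\ge i_0$ with $k\delta_i^2\ge T$, there is a polynomial $P_i$ such that
\begin{equation}\label{camp}
|G_k-P_i|\le\delta_i^\alpha\qquad\text{for }|y|\le\delta_i .
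\end{equation}
Let $P_{i_0}$ be the Taylor polynomial of $G$ at $x_0$. Then \eqref{camp} holds for $i=i_0$, provided that
$i_0$ is large and $k$ is so large that $|G_k-G|\le\frac12\delta_{i_0}^\alpha$ on $U$.

Suppose that $P_{i_0},\dots,P_i$ have been found. For $i_0\le i'<i$, the coefficients of degree $j$ of
$P_{i'+1}-P_{i'}$ are at most $C\delta_{i'}^{\alpha-j}$, by \eqref{camp}. Summing these geometric series, we
see that $P_i-P_{i_0}$ has coefficients $O(\delta_{i_0}^{1/2})$. We also get
$|G_k-P_i|\le C(\delta_i+|y|)^\alpha$ on a fixed ball. So $P_i$ lies in a bounded family, and all the constants
are independent of $i_0$, $i$, $k$ and $x_0$. If $P_{i+1}$ failed to exist for arbitrarily large $i_0$ and $T$,
we would obtain a sequence contradicting Lemma \ref{blow}. This proves the claim.

Taking the last admissible $i$, we find a polynomial $P$ with bounded coefficients such that
\begin{equation}\label{last}
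|G_k-P|\le Ck^{-\alpha/2}\qquad\text{for }|y|\le k^{-1/2}.
\end{equation}

We also have rough bounds $|\nabla^NG_k|\le C_Nk^{N/2}$. Indeed, write $B_k=\Sigma_kG_k$, where
$\Sigma_k=\sum_as_as_a^*$ is formed from an orthonormal basis of $H^0(\F(k))$, expressed in our frame. The
matrix $k^{-n}\Sigma_k$ is bounded above and below. Since $G_k\ge c$ on $U$, Cauchy's estimates on balls of
radius $k^{-1/2}$ bound its derivatives of order $N$ by $C_Nk^{N/2}$. By \eqref{bal}, $B_k$ is scalar on each
piece of the $G_k$-orthogonal splitting of the flag $(\F_j)$. So $G_k$ and $\Sigma_k^{-1}$ define the same
splitting, and
\[
G_k=\Sigma_k^{-1}\big(c_k-k^{n-1}\Theta_k(\Sigma_k^{-1})\big).
\]
The rough bounds follow. Interpolating between them and \eqref{last} on the ball of radius $k^{-1/2}$ gives
\[
|\nabla^j(G_k-P)(x_0)|\le C_N\,k^{\frac j2-\frac\alpha2(1-\frac jN)} .
\]
For $j\le q$ and $N$ large, the exponent is negative. So $G_k$ is locally bounded in $C^q$. Since $q$ is
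arbitrary, the proposition follows.
\end{proof}

\subsection{Identification of the limit}

Put $\Q_i^\infty=\Sc_i^\infty/\Sc_{i-1}^\infty$. If the frame defining $\Psi_k$ is adapted to the flag
$(\Sc_i^\infty)$, then $\Psi_k\Sc_i^\infty=\Sc_i$ by our choice of isometries. We write
$\gr_i\Psi_k:\Q_i^\infty\to\Q_i$ for the induced maps.

\begin{proposition}\label{ident}
After extraction, the following holds.
\begin{enumerate}
\item Over $M\setminus Z_0$, the sheaf $\F^\infty$ is locally free and the $\Sc_i^\infty$ are subbundles.
\item There are constants $b_{k,i}>0$ and morphisms $\phi_i:\Q_i^\infty\to\Q_i$ on $M$ such that, over
$M\setminus Z_0$, $\phi_i$ is an isomorphism and $b_{k,i}\gr_i\Psi_k\to\phi_i$ locally uniformly.
\item Every point outside $Z$ is regular.
\item Over $M\setminus Z$, the orthogonal splitting of the flag $(\Sc_i^\infty)$ is parallel. Together with
the $\phi_i$, it identifies the $j$-th step of $\F^\infty$ with $\bigoplus_i\Q_{i,j}$.
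\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: slopes.} We have $\deg\Sc_i^\infty=\deg\Sc_i$ and
$(\Sc_i\cap\F_j)^\infty\subset\Sc_i^\infty\cap\F_j^\infty$. Hence $\mu_{\bt}(\Sc_i^\infty)\ge\mu$. By
Proposition \ref{limit} and Lemma \ref{CW}, every subsheaf of $\F^\infty$ has slope at most $\mu$. So equality
holds, and this has three consequences.
\begin{itemize}
\item We have $r_j(\Sc_i^\infty)=r_j(\Sc_i)$, because $\tau_j>0$.
\item The sheaf $\Sc_i^\infty$ is saturated outside a set of codimension two.
\item On a dense Zariski open set, the projection onto $\Sc_i^\infty$ is parallel and commutes with the
$\pi_{j,h}$.
\end{itemize}

\emph{Step 2: the maps $\phi_i$.} Fix $l$ large, and put $\mathcal H=H^0(\Q_i^\infty(l))\otimes L^{-l}$. The map
$e\mapsto e^k$ induces an isomorphism $H^0(\Q_i^\infty(l))\to H^0(\Q_i(l))$, and hence a surjection
$g_k:\mathcal H\to\Q_i$. The module structures converge. So, in each large degree, the space of sections of
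$\ker g_k$ converges to that of the kernel of the evaluation map $\mathcal H\to\Q_i^\infty$. This means that
the quotients $g_k$ converge to $\Q_i^\infty$ in the Quot scheme.

Choose $b_{k,i}$ so that $b_{k,i}g_k$ has norm one in $\Hom(\mathcal H,\Q_i)$, and extract a limit. By
Lemma \ref{quot}, this limit descends to a nonzero morphism $\phi_i:\Q_i^\infty\to\Q_i$, which is surjective
wherever it is injective. By construction, $\phi_i$ sends the image of $(\Sc_i\cap\F_j)^\infty$ into
$\Q_{i,j}$. By Step 1, it therefore respects the filtrations at the generic point.

Let $\mathcal N$ and $\mathcal I\ne0$ be the kernel and the image of $\Sc_i^\infty\to\Q_i$. Then
\[
\deg_{\bt}\mathcal I\ge\deg_{\bt}\Sc_i^\infty-\deg_{\bt}\mathcal N\ge\mu\rk\mathcal I .
\]
As $\Q_i$ is stable, $\mathcal I$ has full rank. So $\ker\phi_i$ is the torsion of $\Q_i^\infty$.

\emph{Step 3: local freeness.} Let $x\notin Z_0$. Assume by induction that $\Sc_{i-1}^\infty$ is locally free
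near $x$. It agrees with its saturation outside codimension two, so it is saturated near $x$. Hence
$\Q_i^\infty$ is torsion free near $x$. So $\phi_i$ is injective there, and by Step 2 it is an isomorphism.
Thus $\Q_i^\infty$ and $\Sc_i^\infty$ are locally free near $x$. This proves (1) and (2).

\emph{Step 4: the subbundles $\F_j$.} Let $x\notin Z$. Near $x$, split $\F^\infty$ holomorphically as
$\bigoplus\Q_i$, using the $\phi_i$. Choose holomorphic complements $\Q_i=\Q_{i,j}\oplus\Q'_{i,j}$.
The flag $(\Sc_i^\infty)$ cuts the fibres of $\Psi_k^{-1}\F_j$ into graded pieces
$(\gr_i\Psi_k)^{-1}\Q_{i,j}$. By (2), these converge to $\Q_{i,j}$. So, on a fixed ball and for large $k$,
$\Psi_k^{-1}\F_j$ meets $\bigoplus_i\Q'_{i,j}$ trivially. It is therefore the graph of a holomorphic map
\[
\gamma_k:\bigoplus_i\Q_{i,j}\to\bigoplus_i\Q'_{i,j}.
\]
Outside a proper analytic subset, $\Psi_k^{-1}\F_j$ converges to $\F_j^\infty$. By Steps 1 and 2, this limit
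generically has the graded pieces $\Q_{i,j}$, so it is a graph too. Hence $\gamma_k$ converges locally
uniformly outside a proper analytic subset. By the maximum principle, it converges on the whole ball.
This proves (3). Finally, (4) holds generically by Steps 1 and 2, and on $M\setminus Z$ by continuity.
\end{proof}

\subsection{The convergence theorem}\label{conv}

Let $\Phi_k:\bigoplus_i\Q_i\to\F$ be the smooth isomorphism over $M\setminus Z$ that identifies $\Q_i$ with
the $h_k$-orthogonal complement of $\Sc_{i-1}$ in $\Sc_i$.

\begin{theorem}\label{main}
Let $\FF$ be a filtration with $k$-balanced metrics $h_k$ for infinitely many $k$. Let $(\Sc_i)$ be any
Jordan-H\"older filtration. Each $\Q_i$ has a tame solution $h^{(i)}$ of \eqref{HE}, unique up to a constant
and smooth outside $Z$. There are constants $t_{k,i}>0$ such that the maps
$\widetilde\Phi_k=\Phi_k\circ\mathrm{diag}(t_{k,i})$ satisfy
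\[
\widetilde\Phi_k^*h_k\to\bigoplus_ih^{(i)},\qquad
\widetilde\Phi_k^*\nabla_{h_k}\to\bigoplus_i\nabla_{h^{(i)}},\qquad
\widetilde\Phi_k^{-1}\F_j\to\bigoplus_i\Q_{i,j}
\]
in $C^\infty_{loc}(M\setminus Z)$. Here $\nabla$ denotes the Chern connection.
\end{theorem}

\begin{proof}
Start from any subsequence, and extract as in the previous sections. Transport the metric induced by $h$ on
$\Q_i^\infty$ to $\Q_i$ by $\phi_i$. The result is continuous outside $Z_0$. By Propositions \ref{limit} and
\ref{ident}, it is a smooth solution of \eqref{HE} outside $Z$. The sections of $\im\phi_i$ have bounded norms,
and $\im\phi_i=\Q_i$ outside $Z_0$. Lemma \ref{remove}, applied to $\log|s|^2$, shows that every local section
$s$ of $\Q_i$ has bounded norm. So we have a tame solution, which is unique up to a constant by
Lemma \ref{unique}.

Near a point outside $Z$, Proposition \ref{smooth} shows that $\Psi_k^*h_k\to h$ smoothly. By
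Proposition \ref{ident}, the maps
\[
\Psi_k^{-1}\circ\Phi_k\circ\mathrm{diag}(b_{k,i}^{-1})
\]
then converge smoothly to a holomorphic isometry $\bigoplus\Q_i\to\F^\infty$ which respects the filtrations.
As $\Psi_k$ is holomorphic, the three limits hold along our subsequence, with $t_{k,i}=b_{k,i}^{-1}$.

Now fix the tame solutions $h^{(i)}$ and a point $x_1\notin Z$. Define $t_{k,i}$ by requiring that
$\widetilde\Phi_k^*h_k|_{\Q_i}$ and $h^{(i)}$ have the same determinant at $x_1$. By uniqueness, every
subsequence has a further subsequence along which the three stated limits hold. So they hold for the whole
sequence.
\end{proof}

\section{Applications}

\subsection{The Hitchin-Kobayashi correspondence}

\begin{corollary}\label{HK}
Let $\FF$ be $\bt$-stable. Then it has $k$-balanced metrics for all large $k$. After multiplication by
constants, they converge in $C^\infty_{loc}(M^\circ)$ to a tame solution of \eqref{HE}. In particular, a
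$\bt$-stable holomorphic filtration has a smooth $\bt$-Hermite-Einstein metric, which is the $C^\infty$ limit
of the balanced metrics up to a conformal change.
\end{corollary}

\begin{proof}
Apply Proposition \ref{exist} and Theorem \ref{main} with $\kappa=1$, so that $Z=M\setminus M^\circ$.
\end{proof}

No existence theorem for \eqref{HE} was used. Conversely, an irreducible holomorphic filtration which has a
solution is $\bt$-stable \cite{AG}, so Corollary \ref{HK} contains the main theorem of \cite{Ke}.
For $m=1$, the admissible Hermite-Einstein metric of Bando and Siu gives locally bounded norms to holomorphic
sections \cite[Theorem 2]{BS}. By Lemma \ref{unique}, the limits $h^{(i)}$ in Theorem \ref{main} are then, up to
the conformal change, their metrics on the double duals of the $\Q_i$.

\subsection{The blow-up set}

Outside $Z$, Theorem \ref{main} bounds the curvature and the second fundamental forms locally. The set $Z$
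cannot be reduced.

\begin{theorem}\label{sharp}
In the setting of Theorem \ref{main}, let $x\in Z\cap M^\circ$. Then, for every neighbourhood $U\subset M^\circ$
of $x$,
\[
\sup_U\Big(|F_{h_k}|+\sum_j|\bar\partial\pi_{j,h_k}|\Big)\longrightarrow\infty .
\]
\end{theorem}

\begin{proof}
Let $x\in M^\circ$, and suppose that the supremum is bounded along a subsequence. We carry out the construction
of Section \ref{sec4} along it, and show that $x\notin Z$.

In a radial unitary gauge centred at $x$, the connection form is $O(|y|)$. On a small ball $U$ of fixed radius,
H\"ormander's estimate corrects this gauge into a nearby holomorphic frame. By elliptic estimates, the change of
frame is bounded in a H\"older norm. In these frames, $h_k$ and $\pi_{j,h_k}$ are equicontinuous. After extraction,
they converge uniformly to a continuous metric and to the projections onto holomorphic subbundles $\F_j'$.

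On compact subsets of $U\setminus Z_0$, the matrices of the $\Psi_k$ and their inverses are holomorphic and
bounded. So we may assume that they converge, and identify the two limits over $U\setminus Z_0$. The orthogonal
projection $\varrho_i$ onto $\Sc_i^\infty$ is bounded, and it is holomorphic outside $Z$ by
Proposition \ref{ident}(4). It extends to a holomorphic idempotent on $U$ which preserves the $\F_j'$. In the frame
of index $k$, the subsheaf $\Sc_i$ converges to $\im\varrho_i$ locally uniformly on $U\setminus Z_0$.

The determinant of $\varrho_i:\Sc_i\to\im\varrho_i$ is a holomorphic section of a line bundle on $U$. For large $k$
it has no zero on a given compact subset of $U\setminus Z_0$. Some compact subset of $U\setminus Z_0$ meets every
hypersurface through $x$: if $x\in Z_0$, take the boundary of a small two dimensional ball which meets $Z_0$ only
at $x$. Hence the determinant does not vanish at $x$. Since $\Sc_i$ is reflexive on $U$, it is mapped
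isomorphically onto $\im\varrho_i$ near $x$. So it is a subbundle at $x$, and $x\notin Z_0$.

It follows that $\Sc_i\to\im\varrho_i$ at $x$ as well. The intersection $\im\varrho_i\cap\F_j'=\varrho_i\F_j'$ has
constant rank, equal to $r_j(\Sc_i)$. By semicontinuity, the fibres of $\Sc_i$ and $\F_j$ at $x$ meet in dimension
at most $r_j(\Sc_i)$, which is the generic value. So $\F/(\Sc_i+\F_j)$ is locally free at $x$.
\end{proof}

\begin{example}
Let $M=\mathbb P^1\times\mathbb P^1$, $L=\mathcal O(1,1)$ and $m=1$. Fix a point $x$. Since
$H^2(\mathcal O(2,-2))=0$, Serre's construction gives a locally free extension
\[
0\to\mathcal O(2,-2)\to\F\to\mathcal I_x\to0 .
\]
Any other saturated subsheaf of rank one is a line bundle which injects into $\mathcal I_x$, so it has negative
degree. Moreover
\[
\chi(\mathcal O(k+2,k-2))=(k+1)^2-4<(k+1)^2-1=\chi(\mathcal I_x(k)).
\]
So $\F$ is Gieseker stable and strictly slope semistable. It has no Hermite-Einstein metric, and $Z=\{x\}$. Away
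from $x$, the balanced connections converge up to gauge to the conformally Hermite-Einstein connection of
$\mathcal O(2,-2)\oplus\mathcal O$. Their curvature blows up at $x$.
\end{example}

\section{Appendix}

\subsection{Entropy of the heat kernel}\label{appent}

The expansion \eqref{ent} is known \cite{Xu}. We check it in our normalization. In normal coordinates $y$ at $x$,
\[
p_t=t^{-n}e^{-\pi|y|^2/t}\big(\theta_0+t\theta_1+O(t^2)\big),\qquad
\theta_0=1+\tfrac1{12}\mathrm{Ric}(y,y)+O(|y|^3),\qquad\theta_1(0)=\sigma/3 .
\]
This holds for $|y|^2\le At\log(1/t)$, with any fixed $A$. If $A$ is large, the rest of $M$ contributes $O(t^2)$
to the entropy. Also $4\pi\Delta|y|^2=4n-\frac23\mathrm{Ric}(y,y)+O(|y|^3)$. Therefore, up to $O(t^2)$,
\[
\int\frac{\pi|y|^2}t\,p_t=n-\frac{t\sigma}3,\qquad
\int p_t\log\theta_0=\frac{t\sigma}3,\qquad\int t\theta_1p_t=\frac{t\sigma}3 .
\]
These three terms give \eqref{ent}.

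\subsection{Tame solutions}

\begin{lemma}\label{remove}
Let $v$ be smooth outside a proper analytic subset of a ball, with $\Delta v\ge-C$ there. Suppose that
$v+\log|f_a|^2$ is bounded above, for finitely many nonzero holomorphic functions $f_a$ whose common zero set has
codimension at least two. Then $v\in L^1_{loc}$ and $\Delta v\ge-C$ on the whole ball. In particular, $v$ is locally
bounded above.
\end{lemma}

\begin{proof}
Analytic sets are polar, so the inequality $\Delta(v+\log|f_a|^2)\ge-C$ extends to the ball. The negative part of the
measure $\Delta v+C$ is thus dominated by each of the measures $\Delta\log|f_a|^2$. So it is carried by the common zero
set. These measures give no mass to a set of codimension two, so the negative part vanishes.
\end{proof}

\begin{lemma}\label{CW}
Let $h$ be a tame solution on $\FF$. Then $\mu_{\bt}(\Sc)\le\mu$ for every nonzero subsheaf $\Sc$. If equality holds,
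then on a dense Zariski open set the projection $\pi_\Sc$ is parallel and commutes with the $\pi_{j,h}$.
\end{lemma}

\begin{proof}
Let $p=\rk\Sc$, let $h_1$ be a smooth metric on $\det\Sc$, and let $v=\log(\det h|_\Sc/h_1)$. On a dense Zariski open
set, the Gauss-Codazzi formula and \eqref{HE} give
\[
\Delta v=K_{h_1}-p\lambda+\sum_j\tau_j\tr(\pi_\Sc\pi_{j,h})+c\,|\bar\partial\pi_\Sc|^2,
\]
where $c>0$ is a constant. The image of $\bigwedge^p\Sc\to\det\Sc$ defines an ideal whose zero set has codimension at
least two. By tameness, $v+\log|f|^2$ is locally bounded above for every $f$ in this ideal. By Lemma \ref{remove},
$\Delta v$ is a measure on $M$ with nonnegative singular part. Its total mass is zero, so the right side above has
nonpositive integral. Finally $\tr(\pi_\Sc\pi_{j,h})\ge r_j(\Sc)$, with equality only if the two projections commute.
\end{proof}

\begin{lemma}\label{unique}
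Two tame solutions $h,h'$ on a $\bt$-stable filtration are proportional.
\end{lemma}

\begin{proof}
Apply Lemma \ref{CW} to the diagonal of $(\F\oplus\F,h\oplus h')$. Its orthogonal complement is the graph of $-f$,
where $f=h'^{-1}h$. So $f$ is generically holomorphic and preserves the $\F_j$. It is continuous outside codimension
two, so it extends to an endomorphism of the $\bt$-stable filtration $\F^{**}$. Its eigenvalues are constant; let $c$ be
one of them. If $f\ne c\,Id$, then the kernel and the image of $f-c$ both have rank strictly between $0$ and $r$. Their
$\bt$-degrees add up to at least $\deg_{\bt}\F$, which contradicts stability.
\end{proof}

\subsection{Limits of quotients}

\begin{lemma}\label{quot}
Let $\mathcal H$ be a vector bundle and $\Q$ a coherent sheaf on $M$. Let $g_k:\mathcal H\to\Q$ be surjections that
converge to $g$ in $\Hom(\mathcal H,\Q)$. Suppose that their classes converge in the Quot scheme to
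$g':\mathcal H\to\Q'$. Then $g=\phi\circ g'$ for a morphism $\phi:\Q'\to\Q$, and $\phi$ is surjective at every point
where it is injective.
\end{lemma}

\begin{proof}
The surjections form an open subset of the vector space $\Hom(\mathcal H,\Q)$, and this subset maps to the Quot scheme.
Let $T$ be the closure of the graph of this map in $\Hom(\mathcal H,\Q)\times\mathrm{Quot}$. It is an irreducible variety
containing $t=(g,[g'])$.

On $M\times T$, let $\widetilde\Q$ be the universal quotient of $\mathcal H$. The tautological morphism
$\mathcal H\boxtimes\mathcal O_T\to\Q\boxtimes\mathcal O_T$ factors through $\widetilde\Q$ over a dense open subset of $T$.
Its target has no $\mathcal O_T$-torsion, so it factors everywhere. We obtain
$\Phi:\widetilde\Q\to\Q\boxtimes\mathcal O_T$, whose fibre at $t$ is the required $\phi$.

If $\phi$ is injective at $x$, then the cokernel of $\Phi$ is flat over $T$ at $(x,t)$, by the local criterion for flatness
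\cite[Theorem 22.5]{Ma}. This cokernel vanishes over a dense open subset of $T$. So its stalk at $(x,t)$ is zero.
\end{proof}

\end{document}
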